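\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,geometry,hyperref}

\newcommand\A{\mathbb{A}}
\newcommand\G{\mathbb{G}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\FM{\mathbb{F}}
\newcommand\D{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\la{\mathrm{la}}
\newcommand\bd{\mathrm{bd}}
\newcommand\Betti{\mathrm{Betti}}
\newcommand\Div{\mathrm{Div}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Bun{\mathrm{Bun}}
\newcommand\Par{\mathrm{Par}}
\newcommand\AJ{\mathrm{AJ}}
\newcommand\iRHom{\underline{\mathrm{RHom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\AnSpec}{AnSpec}
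\DeclareMathOperator{\fib}{fib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Albanese property over the twistor-$\PP^1$]{The Albanese property over the twistor-$\PP^1$\\ and categorical local Langlands for real tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Abel--Jacobi map of Scholze's twistor-$\PP^1$ is universal among maps to commutative complex Lie groups and all their deloopings, over any base. This extends a theorem of Caleca and Hauck on line bundles, which we show to hold in families and for gerbes, but in no higher degree. For every real torus $T$, we deduce that the stack of $L$-parameters is the Cartier dual of $\Bun_T$, and that the Fourier--Mukai transform is a Hecke-equivariant equivalence between the categories of bounded sheaves. Without boundedness, the two categories are not equivalent in general.
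\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the geometrisation of the local Langlands correspondence by Fargues and Scholze \cite{FS}, the case of $\G_m$ goes back to Fargues' theorem \cite{Far} that rank one local systems descend along the Abel--Jacobi map of the Fargues--Fontaine curve. Scholze \cite{Sch} has set up an archimedean counterpart of this picture, in which the curve is the twistor-$\PP^1$ and $L$-parameters are torsors on its stack of degree one divisors. For $E=\R$ or $\C$, Caleca and Hauck \cite[Thm.\ 1.1]{CH} proved that $\AJ\colon\Div^1_E\to\Pic^1_E$ induces an equivalence on groupoids of line bundles.

Their theorem compares the $\C$-points of two moduli stacks, for one coefficient group and up to cohomological degree one. We remove these three restrictions and then go on to the categorical correspondence. Our first result says that $\Pic_E$ is the Albanese stack of $\Div^1_E$ in a derived sense.

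\begin{thm}[Theorem \ref{thm:albanese}]\label{intro:albanese}
Let $F$ be a commutative complex Lie group, $S$ a stack and $n\geq0$. Pullback along $\AJ$ induces an equivalence
\[
\Hom_S(\Pic_E\times S,\,B^nF\times S)\xrightarrow{\ \cong\ }\Map(\Div^1_E\times S,\,B^nF)\;,
\]
where the source is the anima of maps of sheaves of animated abelian groups over $S$.
\end{thm}

From this we obtain the exact range in which the statement of \cite{CH}, which is the case $S=*$, $n=1$ below, remains true.

\begin{thm}[Theorem \ref{thm:range}]\label{intro:range}
For a nonempty stack $S$, the map
\[
\AJ^*\colon\Map(\Pic^1_E\times S,\,B^n\G_m)\to\Map(\Div^1_E\times S,\,B^n\G_m)
\]
is an equivalence if and only if $n\leq2$.
\end{thm}

Now let $T$ be a torus over $\R$ with dual torus $\widehat T$, and put $\Gamma=\mathrm{Gal}(\C/\R)$. Let $\Bun_T$ be the stack of $T$-torsors on the twistor-$\PP^1$. Let $\Par_T$ be the stack of $L$-parameters, i.e.\ of $\Gamma$-equivariant $\widehat T$-torsors on $\Div^1_\C$. We write $T(\R)^\vee$ for the complex manifold of continuous characters $T(\R)\to\C^\times$.

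\begin{thm}[Theorems \ref{thm:duality} and \ref{thm:cat}, Proposition \ref{prop:failure}]\label{intro:tori}
Let $T$ be any real torus.
\begin{enumerate}
\item There is a canonical isomorphism $\Par_T\cong\underline{\Hom}(\Bun_T,B\G_m)$. This stack is non-canonically isomorphic to $T(\R)^\vee\times B\widehat T^\Gamma$.
\item The Fourier--Mukai transform attached to (1) restricts to an equivalence
\[
\D(\Par_T)^\bd\xrightarrow{\ \cong\ }\D(\Bun_T)^\bd\;,
\]
which turns tensoring with the universal $L$-parameter into the Hecke operators.
\item If $T\neq1$ is anisotropic, there is no $\D(\C)$-linear equivalence $\D(\Par_T)\cong\D(\Bun_T)$.
\end{enumerate}
\end{thm}

Here a sheaf on $\Par_T$ is \emph{bounded} if it is the direct sum of its weight spaces for $\widehat T^\Gamma$. A sheaf on $\Bun_T$ is \emph{bounded} if its infinitesimal character lives on the analytification of the dual Lie algebra of $T$; see Definition \ref{def:bounded}. Both subcategories are closed under colimits, and no finiteness condition is imposed. Thus the literal archimedean analogue of the categorical conjecture of \cite{FS} is false already for $U(1)$, while its bounded form holds for all tori.

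The formulation of Theorem \ref{intro:albanese} is modelled on the Albanese property of Picard stacks of algebraic curves due to Campbell and Hayash \cite{CaHa}. That the sphere and the real projective plane, rather than the classifying spaces of the Weil groups, carry the right higher cohomology at archimedean places is a theme of Clausen's work on Weil--Moore anima \cite{Cl}. Theorem \ref{intro:tori} geometrises Langlands' correspondence for real tori \cite{La}. Over nonarchimedean fields, the categorical statement is due to Zou \cite{Zou}, and the Cartier duality was conjectured by Zhu \cite{Zhu} and proved by Fu \cite{Fu}. We follow these authors in matching components on one side with weights on the other. Another approach to Langlands duality on the twistor-$\PP^1$, with a different sheaf theory, is developed in \cite{Chen}.

The proof in \cite{CH} adapts the method of Deligne and Fargues: a line bundle is carried to the stacks $\Div^d$ and then descended at infinite level. Our argument is independent of that proof and never leaves degree one. The stack $\Div^1_\C$ is glued from two copies of $\A^1/\G_m^\dagger$ along $\C^{\times,\Betti}$, as in \cite[Lem.\ 4.4]{CH}. We observe that $\Pic^0_\C$ is glued, as a commutative group stack, from two copies of $B\G_m^\dagger$ along the same stack. The exponential sequence reduces the comparison of the pieces to constant and quasi-coherent coefficients, where it amounts to the Poincar\'e lemma. The passage to real tori needs a form of the Tate--Nakayama theorem, which we derive from the complex case and the freeness of the antipodal action on the sphere.

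Section \ref{sec:rec} collects what we use from \cite{Sch}. Section \ref{sec:coh} computes the cohomology of some basic group stacks. Theorems \ref{intro:albanese} and \ref{intro:range} are proved in Section \ref{sec:aj}, and Theorem \ref{intro:tori} in Section \ref{sec:tori}.

\bigskip

\noindent\textbf{Notation and conventions.}
Everything is light and over $\C$ with its gaseous analytic ring structure. ``Stack'' means totally disconnected stack; this is the generality in which $\Pic_E$ and $\Div^1_E$ are defined. The symbols $\A^n$, $\G_a$, $\G_m$ and $\widehat T$ denote the analytic objects, and $BG=*/G$. Tensor products are derived. The numbering of \cite{Sch} is that of the version cited in \cite{CH}.

\section{Recollections from \cite{Sch}}\label{sec:rec}

Our references are \cite[Lectures II, III, V, VI]{Sch} and the summary in \cite[\S2]{CH}. Stacks are sheaves of anima for the descendable topology on countably presented totally disconnected $\C$-algebras. Such an algebra $A$ has a light profinite set of points $|A|=\Hom(A,\C)$, which is nonempty if $A\neq0$. Stacks are realised as analytic stacks by a functor preserving colimits and finite limits. The category $\D(X)$ is the limit of the categories $\D(A)$ over all $\AnSpec A\to X$.

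Complex manifolds $X$, real analytic manifolds $M$ and locally compact metrisable spaces $K$ give stacks $X$, $M^\la$ and $K^\Betti$, where $K^\Betti(A)=\Cont(|A|,K)$. These constructions preserve finite products and take covering spaces to covering spaces. In particular, commutative Lie groups give sheaves of animated abelian groups. We have $\G_a(A)=A(*)$ and $\G_m(A)=A(*)^\times$.

The line $\A^1$ is the union of the closed discs $\overline{\mathbb D}_r$. These are affine, as is the circle $(\R/\Z)^\la$, with their rings of overconvergent functions. The overconvergent neighbourhood $\G_a^\dagger$ of $0$ is the spectrum of the totally disconnected algebra of convergent power series, and the exponential identifies it with $\G_m^\dagger$.

\begin{prop}\label{prop:rh}
There are isomorphisms
\[
\G_a/\G_a^\dagger\cong\C^\Betti\;,\qquad \R^\la/\G_a^\dagger\cong\R^\Betti\;,\qquad \G_m/\G_m^\dagger\cong\C^{\times,\Betti}\;.
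\]
Moreover, $\C^{\times,\la}\cong\G_m\times_{\C^{\times,\Betti}}\G_m$, where one of the two maps to $\C^{\times,\Betti}$ is twisted by complex conjugation.
\end{prop}
\begin{proof}
This is the analytic Riemann--Hilbert isomorphism \cite[Thm.\ II.3.1]{Sch}, together with \cite[Lem.\ 2.12]{CH}.
\end{proof}

The twistor-$\PP^1$ is the conic $X_\R$ without real points. Its family $X_{\R,A}$ over $A$ is obtained by gluing $\AnSpec A$ to the base change of $X_\R$ to $\Cont(|A|,\R)$, at the point $\infty$. The base change $X_{\C,A}\to X_{\R,A}$ is a $\Gamma$-torsor. The stack $\Pic_E$ classifies line bundles on $X_{E,A}$, and $\Div^1_E$ classifies line bundles of degree one with a fibrewise nonzero section. The map $\AJ$ forgets the section.

\begin{prop}\label{prop:picdiv}
\begin{enumerate}
\item The line bundle $\cO(1)$ induces an isomorphism $\Pic_E\cong\Z\times BE^{\times,\la}$. The group $\Gamma$ acts on the automorphism group $\C^{\times,\la}$ of $\cO_{X_\C}$ by complex conjugation.
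\item We have $\Div^1_\C\cong(\A^2\setminus\{0\})/\C^{\times,\la}$, the action being through the two projections $\C^{\times,\la}\to\G_m$. The map $\AJ$ is the projection to $B\C^{\times,\la}\cong\Pic^1_\C$.
\item Taking norms of divisors gives an isomorphism $\Div^1_\C/\Gamma\cong\Div^1_\R$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Thm.\ VI.2.4, Props.\ VI.4.1--VI.4.3]{Sch} and \cite[Props.\ 2.5, 4.2, 4.3]{CH}.
\end{proof}

For $V=\R^n$, let $V^\dagger=(\G_a^\dagger)^n$, let $\widehat V$ be the formal completion at $0$, and let $\C[U]=\C[U_1,\dots,U_n]$ be the enveloping algebra.

\begin{prop}\label{prop:dagger}
\begin{enumerate}
\item Letting $x\in\widehat V$ act by $e^{\langle U,x\rangle}$ gives an equivalence $\D(\C[U])\cong\D(B\widehat V)$. The pullback functor $\D(BV^\dagger)\to\D(B\widehat V)$ is fully faithful.
\item The map $j\colon\A^n\to\AnSpec\C[U]$ is an open immersion. Thus, after taking the product with any stack $S$, the functor $j^*$ has a fully faithful left adjoint $j_!$, which commutes with base change in $S$ and satisfies the projection formula.
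\end{enumerate}
\end{prop}
\begin{proof}
For (1), see \cite[Props.\ II.2.3, III.1.5]{Sch}. For (2), see \cite[Lecture II]{Sch}: the complement of $j$ for $n=1$ is given by the idempotent algebra of meromorphic germs at $\infty$, and the general case follows by taking products.
\end{proof}

For the projection $p\colon S\times\A^n\to S$, the functor $p_!$ is $j_!$ followed by forgetting the $\C[U]$-module structure.

\section{Cohomology of commutative group stacks}\label{sec:coh}

We work in the stable $\infty$-category of sheaves of complexes of abelian groups, with internal Hom denoted by $\iRHom$. Its connective objects are the sheaves of animated abelian groups, and the stack underlying $G[1]$ is $BG$. A stack $X$ has a free sheaf $\Z[X]$, and a reduced version $\widetilde\Z[X]$ if $X$ is pointed. We put
\[
F^X=\iRHom(\Z[X],F)\;,\qquad\text{so that}\qquad R\Gamma(S,F^X)=R\Gamma(X\times S,F)\;.
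\]

Two kinds of coefficients will be basic. The \emph{constant} sheaf attached to an abelian group $M$ is $A\mapsto\Cont(|A|,M)$. This is a sheaf of complexes because covers induce surjections of profinite sets, along which locally constant functions satisfy cohomological descent. By a \emph{quasi-coherent} sheaf we mean one of the form
\[
\cO_{P,N}\colon A\mapsto\RHom_\C(P,N\otimes A)\;,\qquad P,N\in\D(\C)\;.
\]
It is a module over $\cO=\cO_{\C,\C}=\G_a$, and $R\Gamma(X,\cO_{P,N})$ is the complex of maps between the pullbacks of $P$ and $N$ to $X$.

\begin{defi}
A sheaf is \emph{admissible} if it lies in the smallest stable subcategory that is closed under limits and contains the constant and the quasi-coherent sheaves.

For any sheaf $F$, a map of sheaves is an \emph{$F$-equivalence} if $\iRHom(-,F)$ takes it to an isomorphism. A stack $X$ is \emph{$F$-contractible} if $\Z[X]\to\Z$ is an $F$-equivalence.
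\end{defi}

A commutative complex Lie group is an extension of a discrete group by a quotient of $\G_a^n$ by a discrete subgroup, so it is admissible. The $F$-equivalences are stable under colimits, retracts and tensoring with any sheaf. A map that is an $F$-equivalence for all constant and all quasi-coherent $F$ is one for all admissible $F$.

\begin{lem}\label{lem:formal}
Let $F$ be a sheaf and let $G\to G'$ be a map of connective sheaves.
\begin{enumerate}
\item If $G$ is $F$-contractible and $Y\to X$ is a $G$-torsor, then $\Z[Y]\to\Z[X]$ is an $F$-equivalence.
\item If $\Z[G]\to\Z[G']$ is an $F$-equivalence, then so are $G\to G'$ and $\Z[BG]\to\Z[BG']$. In particular, $\iRHom(G,F)=0$ if $G$ is $F$-contractible.
\item Suppose that $F$ is a sheaf of $\Q$-modules. Then the natural map $F\oplus\iRHom(G[1],F)\to F^{BG}$ is split injective. If $G\to G'$ is an $F$-equivalence, then so is $\Z[BG]\to\Z[BG']$.
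\end{enumerate}
\end{lem}
\begin{proof}
(1) The stack $X$ is the colimit of the \v Cech nerve $Y\times G^\bullet$. Each vertex map $Y\times G^m\to Y$ is isomorphic to a projection, so all maps in $\Z[Y\times G^\bullet]$ are $F$-equivalences.

(2) All the maps $\Z[G^r]\to\Z[G'^r]$ are $F$-equivalences, and the bar construction gives the claim for $BG$. The Breen--Deligne resolution \cite[Thm.\ 4.5]{Cond} resolves an abelian group $G$ functorially by finite sums of groups $\Z[G^r]$. Applied levelwise to simplicial abelian groups and sheafified, it gives a functorial exhaustive filtration of any connective $G$ whose graded pieces are sums of shifts of sheaves $\Z[G^r]$. This gives the claim for $G$.

(3) Both assertions follow from the classical natural decomposition
\begin{equation}\label{eq:sym}
\Q[BG]\cong\bigoplus_{m\geq0}\Sym^m_\Q(G\otimes\Q[1])\;,
\end{equation}
in which the counit $\Q[BG]\to G\otimes\Q[1]$ is the projection to the term $m=1$. We recall why it holds. It suffices to construct it for animated abelian groups, and, since both sides preserve sifted colimits, for lattices $G$. Make $\Q[BG]$ a $\Q[t]$-module by letting $t$ act through multiplication by $2$ on $G$. Then $t=2^m$ on $H_m(BG,\Q)=\bigwedge^m(G\otimes\Q)$. Hence $\Q[BG]$ is naturally the sum of its localisations at the primes $(t-2^m)$, and the $m$-th one is $\bigwedge^m(G\otimes\Q)[m]$. The counit factors through the localisation at $(t-2)$ and is an isomorphism on $H_1$.
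\end{proof}

\begin{lem}\label{lem:basic}
Let $F$ be constant or quasi-coherent.
\begin{enumerate}
\item The stacks $\C^\Betti$ and $\R^\Betti$ are $F$-contractible.
\item The map $\Z[\A^1/\G_m^\dagger]\to\Z[B\G_m^\dagger]$, for the scaling action, is an $F$-equivalence.
\item The counit $\widetilde\Z[B\G_a^\dagger]\to\G_a^\dagger[1]$ is an $F$-equivalence.
\item If $F$ is constant, then $\G_a^\dagger$ is $F$-contractible. If $F$ is quasi-coherent, then the map $F\to\iRHom(\G_a^\dagger,F)$, $f\mapsto(x\mapsto xf)$, is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) it suffices to treat $\C^\Betti$, of which $\R^\Betti$ is a retract.

Let $F$ be constant. Part (4) holds because $\G_a^\dagger$ is the spectrum of a totally disconnected algebra with a single point. For $K$ compact metrisable, descent along a cover of $K$ by a light profinite set identifies $R\Gamma(K^\Betti\times\AnSpec A,F)$ with the condensed cohomology of $K\times|A|$. This agrees with sheaf cohomology by \cite[Thm.\ 3.2]{Cond}, whose proof applies to any discrete coefficient group. Exhausting $\C$ by discs gives (1). By Proposition \ref{prop:rh} and Lemma \ref{lem:formal}(1), the stacks $\A^1$, $\A^1/\G_m^\dagger$ and $B\G_m^\dagger$ are then $F$-contractible. Lemma \ref{lem:formal}(2) gives $\iRHom(\G_a^\dagger,F)=0$. This proves (2) and (3).

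Now let $F=\cO_{P,N}$. Since $F^X(A)=R\Gamma(X,\cO_{P,N\otimes A})$, it is enough to compute global sections for all $N$. Suppose that $\G_a^\dagger$ acts on $\AnSpec R$, with associated derivation $\delta$ of $R$. Pushing forward along the affine map $(\AnSpec R)/\G_a^\dagger\to B\G_a^\dagger$ and applying Proposition \ref{prop:dagger}(1), we find
\begin{equation}\label{eq:derham}
R\Gamma((\AnSpec R)/\G_a^\dagger,F)\cong\RHom_{\C[U]}(P,N\otimes R)\cong\RHom_\C(P,N\otimes\fib(\delta))\;.
\end{equation}
Take $R=\cO(\overline{\mathbb D}_r)$. For $\delta=d/dz$, termwise integration shows that $\fib(\delta)=\C$, and the limit over $r$ gives (1). For $\delta=z\,d/dz$, we have $R=\C\oplus zR$ with $\delta$ invertible on $zR$. So \eqref{eq:derham} has the same value as for $R=\C$, and the limit over $r$ gives (2).

Finally, let $\xi\in H^1(B\G_a^\dagger,\cO)\cong\mathrm{Ext}^1_{\C[U]}(\C,\C)$ be the class of the inclusion $\G_a^\dagger\to\G_a$. It is a generator, as this inclusion has nonzero derivative. The case $R=\C$ of \eqref{eq:derham} says that $(1,\xi)\colon F\oplus F[-1]\to F^{B\G_a^\dagger}$ is an isomorphism. This map factors as
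\[
F\oplus F[-1]\to F\oplus\iRHom(\G_a^\dagger[1],F)\to F^{B\G_a^\dagger}\;.
\]
The second arrow is split injective by Lemma \ref{lem:formal}(3). Hence both arrows are isomorphisms, which proves (3) and (4).
\end{proof}

\begin{cor}\label{cor:duals}
\begin{enumerate}
\item Let $F$ be quasi-coherent. Then $\G_a^\dagger\to\R^\la$ is an $F$-equivalence, and $\iRHom(G,F)=0$ if $G$ is $\G_m$, $(\R/\Z)^\la$ or finite.
\item Let $H$ be a commutative real Lie group with finitely many components, and let $H^\vee$ be the complex manifold of its continuous characters. Evaluation induces an isomorphism $H^\vee\cong\iRHom(H^\la,\G_m)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The maps from $\G_a^\dagger$ to $\R^\la$ and to $\G_a$ have cofibres $\R^\Betti$ and $\C^\Betti$, so they are $F$-equivalences by Lemmas \ref{lem:basic}(1) and \ref{lem:formal}(2). By Lemma \ref{lem:basic}(4), the linear maps $x\mapsto xf$ therefore identify $F$ with $\iRHom(\R^\la,F)$ and with $\iRHom(\G_a,F)$. It follows that $\Z\to\R^\la$ and $2\pi i\Z\to\G_a$ are $F$-equivalences. This gives the vanishing for their cofibres. For finite groups it holds because $F$ is rational.

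(2) We may assume that $H$ is $\R$, $\R/\Z$ or $\Z/m$. Being a $\G_a^\dagger$-torsor over $\R^\Betti$, the stack $\R^\la$ is $\Z$-contractible. The exponential sequence thus gives $\iRHom(\R^\la,\G_m)\cong\iRHom(\R^\la,\G_a)\cong\G_a$, where $\lambda$ corresponds to $x\mapsto e^{\lambda x}$. For $\R/\Z$ we get the fibre $2\pi i\Z$ of $\exp\colon\G_a\to\G_m$. For $\Z/m$ we get the fibre $\mu_m$ of the $m$-th power map of $\G_m$.
\end{proof}

\begin{lem}\label{lem:ff}
If $X$ is $F$-contractible for all quasi-coherent $F$, then pullback along $q\colon S\times X\to S$ is fully faithful for every stack $S$.
\end{lem}
\begin{proof}
Limits of fully faithful functors are fully faithful, so we may take $S=\AnSpec A$. For $N\in\D(A)$ and $P\in\D(\C)$, the functor $\RHom_\C(P,-)$ takes the unit $N\to q_*q^*N$ to the isomorphism $R\Gamma(*,\cO_{P,N})\to R\Gamma(X,\cO_{P,N})$.
\end{proof}

\section{The Abel--Jacobi map}\label{sec:aj}

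\subsection{The complex case}

The map $\AJ$ extends to a map of sheaves $\Z[\Div^1_E]\to\Pic_E$.

\begin{prop}\label{prop:complex}
The map $\Z[\Div^1_\C]\to\Pic_\C$ is an $F$-equivalence for every admissible $F$.
\end{prop}
\begin{proof}
We may assume that $F$ is constant or quasi-coherent. Put $G=\C^{\times,\la}$ and take $(1,1)\in\A^2$ as base point. Splitting off $\Z$ on both sides by Proposition \ref{prop:picdiv}, we must show that $\widetilde\Z[\Div^1_\C]\to G[1]$ is an $F$-equivalence. Consider the two squares
\[
\begin{tikzcd}
(\G_m\times\G_m)/G\ar[r]\ar[d] & (\A^1\times\G_m)/G\ar[d]\\
(\G_m\times\A^1)/G\ar[r] & \Div^1_\C
\end{tikzcd}
\qquad
\begin{tikzcd}
(\G_m\times\G_m)/G\ar[r]\ar[d] & (*\times\G_m)/G\ar[d]\\
(\G_m\times *)/G\ar[r] & BG\;.
\end{tikzcd}
\]
The left square comes from an open cover, so it is a pushout of stacks. The right square consists of the cofibres of the maps from $G$ to $\G_m\oplus\G_m$, to its two factors and to $0$. So it is a pushout of sheaves of complexes.

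Forgetting coordinates maps the left square to the right one, and gives $\AJ$ in the bottom right corner. Applying $\widetilde\Z[-]$ to the left square, we obtain a map between two pushout squares of sheaves. It suffices to show that this map is an $F$-equivalence in the other three corners.

By Proposition \ref{prop:rh}, each projection $G\to\G_m$ is surjective with kernel $\G_m^\dagger$. In the top right and bottom left corners, the map is therefore
\[
\widetilde\Z[\A^1/\G_m^\dagger]\to\widetilde\Z[B\G_m^\dagger]\to\G_m^\dagger[1]\;.
\]
This is an $F$-equivalence by Lemma \ref{lem:basic}(2) and (3).

Again by Proposition \ref{prop:rh}, the map in the top left corner is the counit $\widetilde\Z[\C^{\times,\Betti}]\to\C^{\times,\Betti}$. The exponential sequence gives a homomorphism $\C^{\times,\Betti}\to\Z[1]$ with fibre $\C^\Betti$. By Lemmas \ref{lem:basic}(1) and \ref{lem:formal}, this homomorphism and $\Z[\C^{\times,\Betti}]\to\Z[B\Z]$ are both $F$-equivalences. We are left with the counit $\widetilde\Z[B\Z]\to\Z[1]$, which is an isomorphism because $B\Z$ is a circle.
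\end{proof}

\subsection{Descent to real tori}

We descend by taking homotopy orbits in sheaves of complexes. This differs from taking quotients of stacks: the quotient stack $\Pic^1_\C/\Gamma$ has a nonabelian automorphism group, whereas $\Pic^1_\R$ does not.

\begin{lem}\label{lem:tate}
For every lattice $L$ with an action of $\Gamma$, the norm map
\[
(L\otimes\Pic_\C)_{h\Gamma}\to(L\otimes\Pic_\C)^{h\Gamma}
\]
is an isomorphism.
\end{lem}
\begin{proof}
The $\Gamma$-equivariant sheaves that have this property in place of $\Pic_\C$ form a thick subcategory. It contains the induced objects $\Z[\Gamma]\otimes K$. It therefore contains all objects on which $2$ is invertible, since these are retracts of induced ones.

Let $N$ be the cofibre of the equivariant map
\[
\C^\la[1]\xrightarrow{\exp}\C^{\times,\la}[1]\to\Pic_\C\;.
\]
As $2$ is invertible on $\C^\la$, it suffices to treat $N$. Now $N$ is an extension of $\Z$ by $2\pi i\Z[2]$. Since $R\Gamma(*,\Z)=\Z$, the class of this extension comes from the derived category of $\Z[\Gamma]$-modules. Thus $N$ is the constant sheaf on a complex $N_0$ of $\Z[\Gamma]$-modules with finitely generated total homology.

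The stack $\C^\la=(\R^\la)^2$ is $\Z$-contractible. Together with Proposition \ref{prop:complex}, this gives equivariant isomorphisms
\[
\RHom_\Z(N_0,\Z)\cong\RHom(\Pic_\C,\Z)\cong R\Gamma(\Div^1_\C,\Z)\;.
\]
Sending a divisor to its family of zeros defines an equivariant map $\Div^1_\C\to\PP^1(\C)^\Betti$. It is induced by the two $(\G_a^\dagger)^2$-torsors
\[
\A^2\setminus\{0\}\to(\C^2\setminus\{0\})^\Betti\qquad\text{and}\qquad\C^{\times,\la}\to\C^{\times,\Betti}\;.
\]
By Lemma \ref{lem:formal}(1) and the bar construction, it is an isomorphism on $\Z$-cohomology. Dualising, we see that $N_0$ is the chain complex of $\PP^1(\C)$, with $\Gamma$ acting by the antipodal map $z\mapsto-\bar z^{-1}$. This action is free, so $N_0$ is isomorphic to a finite complex of finite free $\Z[\Gamma]$-modules. Hence $N$ lies in our thick subcategory.
\end{proof}

Let $T$ be a real torus, with cocharacter lattice $X_*$ and character lattice $X^*$. Let $\Bun_T(A)$ be the animated abelian group of $T$-torsors on $X_{\R,A}$. By Galois descent, $\Bun_T$ is the connective cover of $(X_*\otimes\Pic_\C)^{h\Gamma}$. Homotopy orbits preserve connectivity, so Lemma \ref{lem:tate} gives
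\begin{equation}\label{eq:bunt}
\Bun_T\cong(X_*\otimes\Pic_\C)_{h\Gamma}\;.
\end{equation}
We obtain an Abel--Jacobi map $\AJ_T\colon(X_*\otimes\Z[\Div^1_\C])_{h\Gamma}\to\Bun_T$.

\begin{thm}\label{thm:albanese}
For every real torus $T$ and every admissible sheaf $F$, the map $\AJ_T$ induces an isomorphism
\[
\iRHom(\Bun_T,F)\cong\bigl(X^*\otimes F^{\Div^1_\C}\bigr)^{h\Gamma}\;.
\]
For $E=\R$ or $\C$, the map $\AJ$ induces an isomorphism $\iRHom(\Pic_E,F)\cong F^{\Div^1_E}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:complex} and \eqref{eq:bunt}, the map $\AJ_T$ is a colimit of $F$-equivalences. This proves the first claim. The second claim for $E=\C$ is Proposition \ref{prop:complex}.

For $E=\R$, take $T=\G_{m,\R}$. Then $\Bun_T=\Pic_\R$, and $\Z[\Div^1_\C]_{h\Gamma}\cong\Z[\Div^1_\R]$ by Proposition \ref{prop:picdiv}(3). The map $\Div^1_\C/\Gamma\to\Div^1_\R$ is given by the norm $D\mapsto\sum_{\gamma\in\Gamma}\gamma D$ of the commutative monoid of effective divisors. Norm maps are natural in commutative monoids with $\Gamma$-action. Applying this to the map from effective divisors to $\Pic_\C$ identifies $\AJ_T$ with $\AJ$.
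\end{proof}

Theorem \ref{intro:albanese} follows by shifting by $n$, taking sections over $S$ and passing to underlying anima.

\begin{rem}
Some condition on $F$ is needed. A nonconstant continuous function on $\PP^1(\C)$ defines a map $\Div^1_\C\to\C^\Betti$. It does not factor through $\Pic^1_\C$, because every map from a classifying stack to a sheaf of sets is constant.
\end{rem}

\subsection{Line bundles and gerbes on $\Pic^1$ and $\Div^1$}

Put $\Lambda_\C=\Z$ and $\Lambda_\R=\Z/2$.

\begin{thm}\label{thm:range}
For every stack $S$ and every $i\in\Z$, there is an isomorphism
\[
H^i(\Pic^1_E\times S,\G_m)\cong H^i(\Div^1_E\times S,\G_m)\oplus\bigoplus_{k\geq2}H^{i+1-2k}(S,\Lambda_E)
\]
whose first component is $\AJ^*$.
\end{thm}
\begin{proof}
Let $G=E^{\times,\la}$ and let $Q$ be the fibre of $\Z[\Pic^1_E]\to\Pic_E$. Equivalently, $Q$ is the fibre of the counit $\widetilde\Z[BG]\to G[1]$. By Theorem \ref{thm:albanese}, the composite
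\[
\iRHom(\Pic_E,\G_m)\to\G_m^{\Pic^1_E}\xrightarrow{\AJ^*}\G_m^{\Div^1_E}
\]
is an isomorphism. So $\AJ^*$ is split surjective with fibre $\iRHom(Q,\G_m)$. We compute the latter from the exponential sequence.

The group $E^\times$ is the product of $\R_{>0}$ with $\{\pm1\}$ or with a circle. By Corollary \ref{cor:duals}(1), the map $\G_a^\dagger\to\R^\la\cong\R_{>0}^\la\subset G$ is an $\cO$-equivalence. By Lemma \ref{lem:formal}(3), so is $\Z[B\G_a^\dagger]\to\Z[BG]$. Lemma \ref{lem:basic}(3) now gives $\iRHom(Q,\cO)=0$.

Next, there is a homomorphism $G\to\overline G$ with $\Z$-contractible fibre $E^\la$, where $\overline G=\Z[1]$ for $E=\C$ and $\overline G=\Z/2$ for $E=\R$. By Lemma \ref{lem:formal}(1) and (2), we may replace $G$ by $\overline G$ when computing $\iRHom(Q,\Z)$. The stack $B\overline G$ is constant on $\C\PP^\infty$ or $\R\PP^\infty$, and the counit is an isomorphism on the lowest reduced homology group. So $Q$ gets replaced by $\bigoplus_{k\geq2}\Z[2k]$ or by $\bigoplus_{k\geq2}\Z/2[2k-1]$, respectively. In both cases we find $\iRHom(Q,\Z)\cong\prod_{k\geq2}\Lambda_E[-2k]$. Therefore
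\[
\iRHom(Q,\G_m)\cong\iRHom(Q,\Z)[1]\cong\prod_{k\geq2}\Lambda_E[1-2k]\;,
\]
and we conclude by taking sections over $S$.
\end{proof}

The extra summands vanish for $i\leq2$. For $i=3$ they equal $H^0(S,\Lambda_E)$, which is nonzero if $S$ is nonempty. Since $\pi_m\Map(X,B^n\G_m)=H^{n-m}(X,\G_m)$, this proves Theorem \ref{intro:range}.

\section{The local Langlands correspondence for real tori}\label{sec:tori}

Fix a real torus $T$. Put $H=T(\R)$, $\widehat T=X^*\otimes\G_m$, $\Pi=(X_*)_\Gamma$ and $Z=\widehat T^\Gamma=\underline{\Hom}(\Pi,\G_m)$.

\subsection{The stack of $L$-parameters}

\begin{defi}
The \emph{stack of $L$-parameters} is $\Par_T=\underline{\Map}(\Div^1_\C,B\widehat T)^{h\Gamma}$.
\end{defi}

Equivalently, $\Par_T$ classifies $\widehat T\rtimes\Gamma$-torsors on $\Div^1_\R$ whose induced $\Gamma$-torsor is identified with $\Div^1_\C$.

\begin{thm}\label{thm:duality}
The map $\AJ_T$ induces an isomorphism $\underline{\Hom}(\Bun_T,B\G_m)\cong\Par_T$. There are decompositions
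\[
\Bun_T\cong\Pi\times BH^\la\;,\qquad\Par_T\cong BZ\times H^\vee\;,
\]
under which the pairing $\Bun_T\times\Par_T\to B\G_m$ is the product of the tautological pairings of $\Pi$ with $BZ$ and of $BH^\la$ with $H^\vee$.
\end{thm}
\begin{proof}
For the first claim, take $F=\G_m[1]$ in Theorem \ref{thm:albanese} and pass to connective covers.

By \eqref{eq:bunt}, the sheaf $\pi_0\Bun_T$ is constant with value $\Pi$. By the gluing description of $X_{\R,A}$, the automorphism group of the trivial torsor is
\[
T(A)\times_{\Cont(|A|,T(\C))}\Cont(|A|,T(\R))\;,
\]
which is $H^\la(A)$ by \cite[Lem.\ 2.12]{CH}. We thus have a fibre sequence $H^\la[1]\to\Bun_T\to\Pi$.

Every cover of $\AnSpec\C$ has a section, so $\pi_0(\Bun_T(\C))=\Pi$. A complex of abelian groups is the direct sum of its shifted homology groups. Hence $\Bun_T(\C)\to\Pi$ has a $\Z$-linear section, and by adjunction this section splits the fibre sequence. Finally, $\iRHom(\Pi,\G_m)=Z$, and $\iRHom(H^\la,\G_m)=H^\vee$ by Corollary \ref{cor:duals}(2).
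\end{proof}

We fix such decompositions. Let $\chi$ be the line bundle on $BH^\la\times H^\vee$ given by the universal character. For $b\in\Pi$, let $\cL_b$ be the line bundle on $BZ$ given by the character $b$ of $Z$. The pairing defines a Poincar\'e bundle $\mathcal P$ on $\Bun_T\times\Par_T$, whose restriction to the component indexed by $b$ is $\chi\otimes\cL_b$.

\subsection{Bounded sheaves}

Choose an isomorphism $H\cong(V/\Lambda)\times\Delta$, where $V=\R^n$, $\Lambda=\Z^r\times0\subset V$ and $\Delta$ is finite. Let $G$ be any commutative Lie group with Lie algebra $V$. By Proposition \ref{prop:dagger}(1), restriction to $\widehat V$ assigns a $\C[U]$-module to each object of $\D(BG^\la)$.

\begin{defi}\label{def:bounded}
An object of $\D(BG^\la)$ is \emph{bounded} if its $\C[U]$-module lies in the essential image of $j_!\colon\D(\A^n)\to\D(\C[U])$. An object of $\D(\Bun_T)$ is \emph{bounded} if its restriction to each component is. An object of $\D(\Par_T)$ is \emph{bounded} if it is of the form $\bigoplus_{b\in\Pi}N_b\boxtimes\cL_b^{-1}$ with $N_b\in\D(H^\vee)$.
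\end{defi}

These notions do not depend on the choices made. Differentiating characters gives a finite map $d\colon H^\vee\to\A^n$: the manifold $H^\vee$ is the union of $|\Delta|$ copies of the closed submanifold $(2\pi i\Z)^r\times\A^{n-r}$. Hence
\begin{equation}\label{eq:hvee}
\D(H^\vee)\cong\Mod_{R_H}(\D(\A^n))\;,\qquad R_H:=d_*\cO\cong\cO_{\A^n}[\Delta]\otimes_{\C[\Lambda]}\C\;.
\end{equation}
Here $\gamma\in\Lambda$ maps to $e^{\langle U,\gamma\rangle}$ on the left of the tensor product and to $1$ on the right. Indeed, this tensor product is the Koszul complex of the regular sequence $e^{U_1}-1,\dots,e^{U_r}-1$. For a projection $p\colon S\times H^\vee\to S$, the functor $p_!$ is $d_*$ followed by the functor $p_!$ for $\A^n$. It commutes with base change in $S$.

\begin{prop}\label{prop:mellin}
The functor $\Phi_H\colon N\mapsto p_!(\chi\otimes N)$ is an equivalence $\D(H^\vee)\cong\D(BH^\la)^\bd$.
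\end{prop}
\begin{proof}
For $G=V\times\Delta'$ with $\Delta'$ a finitely generated abelian group, put $R_G=\cO_{\A^n}[\Delta']$. It carries the character $\chi_G(x,\delta)=e^{\langle U,x\rangle}[\delta]$ of $G^\la$. Define
\[
\Phi_G\colon\Mod_{R_G}(\D(\A^n))\to\D(BG^\la)\;,\qquad N\mapsto p_!(\chi_G\otimes_{R_G}N)\;.
\]
By \eqref{eq:hvee}, the functor $\Phi_H$ has the same form, with $\chi_H=\chi$.

Let $f\colon G\to G'$ be a homomorphism between two such groups, or from one of them to $H$, that is the identity on Lie algebras. There is a unique $\cO_{\A^n}$-algebra map $R_G\to R_{G'}$ taking $\chi_G$ to $\chi_{G'}\circ f$. The algebras $R_G$ are static, so these maps are strictly functorial. Since $p_!$ commutes with base change, the functors $\Phi_G$ form a natural transformation, with restriction of scalars on the source and pullback on the target. We show in three steps that $\Phi_G$ is an equivalence onto the bounded objects.

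\emph{Step 1: $G=V$.} We have $BV^\dagger=V^\Betti/V^\la$. Pullback along $BV^\dagger\to BV^\la$ is therefore the limit of the pullback functors
\[
\D((V^\la)^m)\to\D((V^\la)^m\times V^\Betti)\;.
\]
These are fully faithful by Lemmas \ref{lem:basic}(1) and \ref{lem:ff}. By Proposition \ref{prop:dagger}(1), it follows that $\D(BV^\la)\to\D(\C[U])$ is fully faithful.

On $\widehat V$, the character $e^{\langle U,x\rangle}$ is defined over $\C[U]$. By the projection formula, the composite of $\Phi_V$ with $\D(BV^\la)\to\D(\C[U])$ is thus $j_!$. As $j_!$ is fully faithful, so is $\Phi_V$. Its essential image consists of the bounded objects by definition.

\emph{Step 2: $G=V\times\Delta'$.} The source and target of $\Phi_G$ are the categories of objects with $\Delta'$-action in the source and target of $\Phi_V$, and $\Phi_G$ is induced by $\Phi_V$. So the claim follows from Step 1.

\emph{Step 3: $G=H$.} Let $G_m=V\times\Delta\times\Lambda^m$, $m\geq0$, be the \v Cech nerve of $V\times\Delta\to H$. Then $BH^\la$ is the colimit of $BG_\bullet^\la$. Boundedness is detected on $\widehat V$, so descent and Step 2 give
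\[
\D(BH^\la)^\bd\cong\lim_m\D(BG_m^\la)^\bd\cong\lim_m\Mod_{R_{G_m}}(\D(\A^n))\;.
\]
The last limit is along restriction of scalars. It is the category of modules over the colimit of $R_{G_\bullet}$, because the formation of module categories takes sifted colimits of algebras to colimits of presentable categories \cite[\S4.8.5]{HA}. Now
\[
R_{G_m}=\cO_{\A^n}[\Delta]\otimes\C[\Lambda]^{\otimes m}\;,
\]
and $R_{G_\bullet}$ is the bar construction that computes the tensor product in \eqref{eq:hvee}. So its colimit is $R_H$. By naturality, the resulting equivalence is $\Phi_H$.
\end{proof}

On the spectral side we need the following.

\begin{lem}\label{lem:weights}
Let $S$ be a stack, let $q\colon S\times BZ\to S$ be the projection, and let $(W_b)_{b\in\Pi}$ be a family of objects of $\D(S)$. Then the natural map
\[
W_0\to q_*\Bigl(\bigoplus_{b\in\Pi}q^*W_b\otimes\cL_b\Bigr)
\]
is an isomorphism.
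\end{lem}
\begin{proof}
The group $Z$ is a product of copies of $\G_m$ and a finite group. By Corollary \ref{cor:duals}(1) and Lemma \ref{lem:formal}(3), the stack $BZ$ is $F$-contractible for all quasi-coherent $F$. Thus $q_*q^*W_0\cong W_0$ by Lemma \ref{lem:ff}.

Choose $z_1,\dots,z_k\in Z(\C)$ generating a Zariski dense subgroup. Split the sum over $b\neq0$ into $k$ parts, according to the least $l$ with $b(z_l)\neq1$. Each $z_l$ defines an automorphism of the identity functor of $\D(S\times BZ)$, which acts on $q^*W\otimes\cL_b$ by $b(z_l)$. So $z_l-1$ is invertible on the $l$-th part and zero on every $q^*W$. There are therefore no nonzero maps from any $q^*W$ to the $l$-th part, and $q_*$ kills it.
\end{proof}

\subsection{The categorical equivalence}

Consider the projections
\[
\Bun_T\times\Par_T\xrightarrow{\ q\ }\Bun_T\times H^\vee\xrightarrow{\ p\ }\Bun_T\;.
\]
The \emph{Fourier--Mukai transform} is the functor
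\[
\FM\colon\D(\Par_T)\to\D(\Bun_T)\;,\qquad M\mapsto p_!q_*(\mathcal P\otimes M)\;.
\]
The same formula defines a functor $\FM_S\colon\D(\Par_T\times S)\to\D(\Bun_T\times S)$ for any stack $S$.

For $\mu\in X_*$, the \emph{Hecke operator} attached to $\mu$ is pullback along
\[
h_\mu\colon\Bun_T\times\Div^1_\C\to\Bun_T\;,\qquad(\mathcal E,D)\mapsto\mathcal E\otimes\AJ_T(\mu\otimes D)\;.
\]
Viewing $\mu$ as a character of $\widehat T$, we may push out the universal $L$-parameter along $\mu$. This gives a line bundle $\mathcal U_\mu$ on $\Par_T\times\Div^1_\C$.

\begin{thm}\label{thm:cat}
The functor $\FM$ restricts to an equivalence $\D(\Par_T)^\bd\cong\D(\Bun_T)^\bd$. For bounded $M$ and $\mu\in X_*$, there is a natural isomorphism
\[
h_\mu^*\,\FM(M)\cong\FM_{\Div^1_\C}(\mathcal U_\mu\otimes M)\;.
\]
\end{thm}
\begin{proof}
Define $\Psi\colon\prod_{b\in\Pi}\D(H^\vee)\to\D(\Par_T)$ by $(N_b)\mapsto\bigoplus_bN_b\boxtimes\cL_b^{-1}$. Lemma \ref{lem:weights} for $S=H^\vee$ gives
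\[
\Hom(\Psi(N),\Psi(N'))\cong\prod_b\Hom\Bigl(N_b,\,q_*\bigoplus_cN'_c\boxtimes\cL_{b-c}\Bigr)\cong\prod_b\Hom(N_b,N'_b)\;.
\]
So $\Psi$ is an equivalence onto $\D(\Par_T)^\bd$.

Over the component of $\Bun_T$ indexed by $b$, Lemma \ref{lem:weights} for $S=BH^\la\times H^\vee$ gives
\begin{equation}\label{eq:push}
q_*(\mathcal P\otimes\Psi(N))\cong q_*\Bigl(\bigoplus_c\chi\otimes N_c\otimes\cL_{b-c}\Bigr)\cong\chi\otimes N_b\;.
\end{equation}
Hence $\FM\circ\Psi\cong\prod_b\Phi_H$. By Proposition \ref{prop:mellin}, this is an equivalence onto $\D(\Bun_T)^\bd$, which proves the first claim.

Since Lemma \ref{lem:weights} holds over every base, \eqref{eq:push} remains valid after pullback along any map $S\to\Bun_T$. As $p_!$ also commutes with base change, we obtain for bounded $M$
\[
h_\mu^*\,\FM(M)\cong p_!q_*\bigl((h_\mu\times\mathrm{id})^*\mathcal P\otimes M\bigr)\;.
\]
The pairing of Theorem \ref{thm:duality} is additive in the first variable. By construction, its pullback along $D\mapsto\AJ_T(\mu\otimes D)$ is $\mathcal U_\mu$. Therefore $(h_\mu\times\mathrm{id})^*\mathcal P\cong\mathcal P\otimes\mathcal U_\mu$, and the second claim follows.
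\end{proof}

Finally, we show that boundedness cannot be dropped, whichever functor one uses.

\begin{prop}\label{prop:failure}
If $T\neq1$ is anisotropic, there is no $\D(\C)$-linear equivalence $\D(\Par_T)\cong\D(\Bun_T)$.
\end{prop}
\begin{proof}
Here $H=(\R/\Z)^r$ with $r\geq1$, the manifold $H^\vee$ is discrete and $Z$ is finite. By Theorem \ref{thm:duality}, the category $\D(\Par_T)$ is a product $\prod_{i\in I}\D(\C)$. Suppose that $\D(\Bun_T)$ were such a product as well, $\D(\C)$-linearly.

Choose $t\in H$ generating a dense subgroup. It defines a $\D(\C)$-linear automorphism of the identity functor of $\D(\Bun_T)$. On the $i$-th factor, this automorphism is a scalar $\lambda_i\in\C^\times$. Every object is the direct sum of its components in the factors. So every object is a direct sum of objects on which $t$ acts by scalars.

We apply this to $e_*\C$, where $e\colon *\to\Bun_T$ is the trivial torsor. The map $e$ is affine with fibre $H^\la$. Thus $e^*e_*\C$ is the space of real analytic functions on $H$, with $t$ acting by translation. Pulling back along $e$ and taking underlying vector spaces commute with direct sums. It follows that every real analytic function on $H$ is a finite sum of eigenfunctions of translation by $t$. These eigenfunctions are multiples of characters, so every real analytic function on $H$ is a trigonometric polynomial. The function $x\mapsto\exp(e^{2\pi ix_1})$ shows that this is false.
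\end{proof}

\end{document}
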